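# Vibrational spectra of Euclidean random matrices: a convergent resummation and the exact high-frequency tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of resummations of the inverse-density expansion for the dynamical structure factor of the Euclidean random matrix model of a glass. The $n$-th member has a non-negative spectrum and is exact through order $\rho^{-n}$. Its error in the time domain is at most $t^{2n+2}/(2n+1)!!$, for all densities and momenta. For smooth positive-definite springs in $d\ge3$ dimensions we also derive the high-frequency tail of the spectrum, including its prefactor and momentum dependence, and we prove that the resummation reproduces it.

## 1. Introduction

Inelastic scattering from a glass measures how a plane wave is shared among the normal modes of a disordered solid. A minimal off-lattice model places particles at random with density $\rho$ and joins them by distance-dependent springs. Its Hessian is a Euclidean random matrix (Mézard *et al.* 1999), whose resolvent can be expanded in $1/\rho$ (Martín-Mayor *et al.* 2001).

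Grigera *et al.* (2001) summed the cactus diagrams of this expansion and found good agreement with numerical spectra at $\rho\approx1$. Their scheme has three known defects.

1. For Gaussian springs it produces negative eigenvalues below $\rho\approx0.31$, although the Hessian is non-negative.
2. It omits diagrams from order $\rho^{-2}$ on. The omitted terms cancel the $p^2$ linewidth that it predicts and leave Rayleigh damping (Ganter and Schirmacher 2010, Grigera *et al.* 2011).
3. It misses the high-frequency tail of the density of states (DOS).

Other work bears on these defects from two sides.

- Improved self-consistent closures recover Rayleigh damping (Schirmacher *et al.* 2019, Vogel and Fuchs 2023, Szamel 2024). Baumgärtel *et al.* (2024) compared the cactus and Vogel–Fuchs closures with diagonalization. To our knowledge, no closure has been given an error bound or shown to belong to a convergent sequence.
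- Zee and Affleck (2000) estimated the tail by cluster and instanton arguments. They treated the matrix without the diagonal term that enforces translation invariance, and they did not compute the prefactor. For Laplacian matrices with independent entries, extreme eigenvalues are tied to the largest diagonal entries (see Campbell *et al.* 2026). We know of no sharp tail formula for the glass model.

We present a resummation that is stable at every density, can be made exact to any order, and converges with an explicit error bound (Result 1). We then compute the tail and show that the same scheme captures it (Result 2).

Several tools are borrowed. Treating disorder as a set of extra quanta is the augmented-space idea of Mookerjee (1973), from which Kaplan *et al.* (1980) built positive approximations for alloys. We combine it with the environment seen from a particle (Kipnis and Varadhan 1986) and with truncation by degree (Landim *et al.* 2004). Leakage estimates like the one in Section 3 are used for bosonic simulation (Tong *et al.* 2022). Exponential weights are used as in Combes and Thomas (1973).

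## 2. Harmonic approximation

The particles form a Poisson process of density $\rho$ on a $d$-dimensional torus of side $L$. The spring constant $f$ is radial, with $0\le f\le1$ and $f(x)\le Ce^{-c|x|}$. Its periodization is $f_L$. The Hessian is

$$M=\operatorname{diag}V(x_i)-K,\qquad K_{ij}=f_L(x_i-x_j),\qquad V(x)=\sum_jf_L(x-x_j).\tag{1}$$

Let $\psi_l$ be its normalized eigenvectors, with eigenvalues $\lambda_l=\omega_l^2$. For $p\in(2\pi/L)\mathbb Z^d$ and $e_p(x_j)=e^{ip\cdot x_j}$, define the probability measure

$$\mu_p^L=\frac1{\rho L^d}\,\mathbb E\sum_l|\langle\psi_l,e_p\rangle|^2\,\delta_{\lambda_l}.$$

To compute its $k$-th moment $\mathcal M_k^L$, put a particle at the origin and apply $M$ $k$ times. Each step selects another particle, collects a spring factor, and either stays or moves there with a minus sign. Group the terms by label repetitions. By the Mecke formula, each new label gives an integral $\rho\int dx$.

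The springs that introduce new labels form a tree, whose integrals unfold to $\mathbb R^d$ with $f$ in place of $f_L$. Dropping the periodic images in the remaining springs gives the infinite-volume moment $\mathcal M_k$. Each step offers one new label or at most $k$ old ones, and a term containing an image has springs of total length at least $L$. Hence

$$\mathcal M_k,\ \mathcal M_k^L\le[C(\rho+k)]^k,\qquad|\mathcal M_k-\mathcal M_k^L|\le e^{-cL}[C(\rho+k)]^k.\tag{2}$$

By Carleman's criterion, the $\mathcal M_k$ determine a limit measure $\mu_p$ on $[0,\infty)$. As $p\to\infty$, the Riemann–Lebesgue lemma removes all histories that do not end at the origin. Thus $\mu_p$ tends weakly to the DOS $\mu_\infty$, as noted by Martín-Mayor *et al.* (2001).

The one-excitation structure factor is $S^{(1)}(p,\omega)\,d\omega=k_BTp^2\omega^{-2}\mu_p(d\omega^2)$. We also use the resolvent and the correlation function

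$$G(p,z)=\int\frac{\mu_p(dx)}{z-x},\qquad R(p,t)=\int\cos(t\sqrt x)\,\mu_p(dx).$$

## 3. Non-perturbative results: the resummation

Let $X$ be the positions of the other particles as seen from a tagged one. It is again a Poisson process. On displacement fields of the form $e^{ip\cdot x_j}\Psi(X\text{ seen from }x_j)$, the Hessian acts as

$$(H\Psi)(X)=\sum_{y\in X}f(y)\left[\Psi(X)-e^{ip\cdot y}\Psi(X^y)\right],$$

where $X^y$ is the configuration seen from $y$. Iterating $H$ on the constant function $\mathbf 1$ generates the histories of Section 2, so $\langle\mathbf 1,H^k\mathbf 1\rangle=\mathcal M_k$.

We use the Wiener–Itô decomposition (Last and Penrose 2017, Ch. 18). Square-integrable functions of $X$ form a Fock space $\bigoplus_k\mathcal F_k$, whose level $\mathcal F_k$ consists of symmetric $L^2$ functions of $k$ points. Adding a particle acts as

$$\Psi(X\cup\{y\})=\big(\Psi+\rho^{-1/2}b_y\Psi\big)(X).$$

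Here $b_y$ lowers the level by one, and $\int\|b_y\Psi\|^2dy=k\|\Psi\|^2$ on $\mathcal F_k$. The operator $(T_y\Psi)(X)=e^{ip\cdot y}\Psi(X-y)$ is unitary and preserves levels.

The Mecke formula, symmetrized in the two ends of a spring, gives

$$\langle\Psi,H\Psi\rangle=\frac12\int f(y)\,\big\|\sqrt\rho\,(1-T_y)\Psi+(b_y-T_yb_{-y})\Psi\big\|^2dy.\tag{3}$$

Thus $H=A^*A$ with $A=\sqrt\rho A_0+A_1$, where $A$ takes values in Fock-valued functions of $y$ with weight $f/2$. The operator $A_0$ is bounded and preserves levels. The operator $A_1$ lowers the level by one and, since $f\le1$,

$$\|A_1|_{\mathcal F_k}\|\le\sqrt{2k}.\tag{4}$$

Neither depends on $\rho$.

Let $\Pi_n$ project on levels $\le n$. **The $n$-th resummation** is the spectral measure $\mu_{p,n}$ of $H_n=\Pi_nH\Pi_n$ in the vector $\mathbf 1$. Its transforms are $G_n$ and $R_n$.

**Result 1.** *For every $\rho>0$, $p$ and $n\ge0$, $\mu_{p,n}$ is a probability measure on $[0,\infty)$, and*

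$$|R(p,t)-R_n(p,t)|\le\frac{t^{2n+2}}{(2n+1)!!}.\tag{5}$$

*Derivation.* Positivity follows from $H_n=(A\Pi_n)^*(A\Pi_n)$. For the bound, introduce

$$\mathcal D=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}$$

and grade both components by level. The only level-changing blocks join $k-1$ and $k$, and have norm at most $\sqrt{2k}$. Vectors of finite level are therefore analytic vectors, and $\mathcal D$ is essentially self-adjoint on them by Nelson's theorem.

Let $\mathcal D_n=\Pi_n\mathcal D\Pi_n$. Since $A$ never raises the level, the upper block of $\mathcal D_n^2$ is $H_n$. Odd powers have zero expectation in $\mathbf 1$, so

$$R=\langle\mathbf 1,e^{it\mathcal D}\mathbf 1\rangle,\qquad R_n=\langle\mathbf 1,\Xi(t)\rangle,\qquad\Xi(t)=e^{it\mathcal D_n}\mathbf 1.$$

Let $q_k(s)$ be the norm of the part of $\Xi(s)$ in levels $\ge k$. Duhamel's formula gives $q_k(s)\le\sqrt{2k}\int_0^sq_{k-1}$, with $q_0=1$. By induction, the residual $r(s)=(1-\Pi_n)\mathcal D\,\Xi(s)$ satisfies

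$$\|r(s)\|\le\beta\,\frac{|s|^n}{n!},\qquad\beta^2=2^{n+1}(n+1)!.$$

Moreover,

$$e^{it\mathcal D}\mathbf 1-\Xi(t)=i\int_0^te^{i(t-s)\mathcal D}r(s)\,ds,$$

and this vector has norm at most $\beta|t|^{n+1}/(n+1)!$. Pair it with $\mathbf 1$. Since $r(s)$ is orthogonal to $\Xi(s-t)$, for $t\ge0$ we get

$$|R-R_n|\le\int_0^t\big\|e^{i(s-t)\mathcal D}\mathbf 1-\Xi(s-t)\big\|\,\|r(s)\|\,ds\le\frac{\beta^2\,t^{2n+2}}{(2n+2)!}.$$

This is (5). ∎

The result has the following consequences.

- **Order in $1/\rho$.** The high-density expansion is taken at fixed $s=t\sqrt\rho$. It is the Dyson series in $A_1$, and $R_n$ sums all its terms that never exceed level $n$. By (5), the error is at most $\rho^{-n-1}s^{2n+2}/(2n+1)!!$. In particular, $n=2$ contains all two-loop diagrams, planar or not.

- **Error in the spectrum.** Let $s_\gamma(p,\omega)=\frac1{2\pi}\int e^{i\omega t-\gamma^2t^2/2}R(p,t)\,dt$. This is the symmetrized frequency distribution seen with Gaussian resolution $\gamma$. Since $(2n+1)!!\ge[2(n+1)/e]^{n+1}$, the bound (5) is below $e^{-(n+1)/3}$ for $t^2\le(n+1)/2$. Using $|R-R_n|\le2$ for larger $t$ gives
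$$|s_\gamma-s_{\gamma,n}|\le\gamma^{-1}\left[e^{-(n+1)/3}+e^{-(n+1)\gamma^2/4}\right].\tag{6}$$
Convergence is thus geometric, uniformly in density, momentum and frequency. Being uniform in $p$, the bound also controls the DOS.

- **The first member.** Put $\epsilon(p)=\rho[\hat f(0)-\hat f(p)]$ and $v(x)=f(x)(1-e^{ip\cdot x})$. Evaluating (3) on levels 0 and 1 gives $G_1=[z-\epsilon(p)-\rho\int\bar vw]^{-1}$, where
$$zw(x)-\rho\!\int\!f(y)\big[w(x)-e^{ip\cdot y}w(x-y)\big]dy-f(x)\big[w(x)-e^{ip\cdot x}w(-x)\big]=v(x).$$
Without the last term on the left, this gives the usual one-loop self-energy. With it, a single linear equation gives a spectrum that is stable at every density.

## 4. Non-perturbative results: the tail

### 4.1 The formula

From now on $d\ge3$. We also assume that $f$ is radially non-increasing, that $\hat f\ge0$ and $f(0)=1$, and that $f$ is $C^4$ with exponentially decaying derivatives. The unit of length is fixed by $f=1-|x|^2/2+O(|x|^4)$.

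For $\lambda>\rho\hat f(0)$, define $\theta>0$ and an enhanced density $\nu$ by

$$\nu(y)=\rho e^{\theta f(y)},\qquad\lambda=\int f\nu,\qquad\sigma^2=\int f^2\nu.$$

Set $\Delta=\lambda-f*\nu$ and $m=\nu/\Delta$. Let $\phi$ be the bounded solution of the linear *screening equation*

$$\phi+f*(m\phi)=f,\tag{7}$$

and put

$$u=m\phi,\qquad\tau=\phi(0),\qquad F(p)=1-\hat u(p).$$

These quantities depend on $\rho$ and $\lambda$ only through $\theta$. Finally, let

$$\mathcal N=\frac1{\theta\sigma\sqrt{2\pi}}\exp\left\{\rho\int(e^{\theta f}-1)-\theta(\lambda-1+\tau)\right\}.$$

**Result 2.** *Fix $\rho_0,\delta>0$. As $\lambda\to\infty$,*

$$\mu_p(\lambda+a,\infty)=\mathcal Ne^{-\theta a}\left[F(p)^2+O(\lambda^{-1/11})\right],\tag{8}$$

*uniformly in $\rho_0\le\rho\le\lambda/[(1+\delta)\hat f(0)]$, $|p|\ge1/\lambda$ and $|a|\le1$. The DOS obeys (8) with $F=1$. The resummed measure $\mu_{p,n}$ obeys (8) whenever $n\ge2\lambda^4$.*

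The modes responsible live on rare clusters of density $\nu$. One particle near the centre vibrates against a cloud $-u$ of small displacements. The cloud lowers the eigenvalue by $\tau$ and gives the form factor $F$.

**Conventions.** Constants depend only on $f,d,\rho_0,\delta$. We write $a\prec b$, or $a=O_\prec(b)$, if for every $\kappa>0$ we have $|a|\le\lambda^\kappa b$ for large $\lambda$. A function $h$ is *local* if, for every $\kappa>0$ and large $\lambda$,

$$|h(x)|\le\lambda^\kappa\exp(-\lambda^{-\kappa}|x|).$$

Random bounds may fail on *negligible* events. These have probability smaller than every power of $1/\lambda$ under the tilted law of Section 4.4.

Laplace's method gives $\lambda\asymp\rho e^\theta\theta^{-d/2}$. Hence

$$\ln(1+\delta)\le\theta\le C\ln\lambda,\qquad c\lambda\le\rho e^\theta\prec\lambda,\qquad\sigma^2\asymp\lambda.$$

### 4.2 The screening equation

**A lower bound on $\Delta$.** The function $\nu'=\rho(e^{\theta f}-1)$ is positive definite, being a positive series in powers of $f$. Its mass is at least $\int f\nu'=\lambda-\rho\hat f(0)\ge c\lambda$. Its normalized second moment is at most that of $f$, because $\nu'/f$ decreases with $|y|$. Thus $\hat f\hat\nu'\ge0$ everywhere, and $\hat f\hat\nu'\ge c\lambda$ on a fixed ball. It follows that

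$$\Delta(x)=\int\hat f(q)\hat\nu'(q)(1-\cos q\cdot x)\frac{d^dq}{(2\pi)^d}\ge c\lambda\min(|x|^2,1).\tag{9}$$

Therefore $m(y)\le C\theta^{d/2}\max(|y|^{-2},1)$, which is locally integrable for $d\ge3$.

**Solvability.** Let $m'$ be any positive measure giving mass at most $\Lambda\ge1$ to every unit ball. Consider

$$\phi'+f*(m'\phi')=h.\tag{10}$$

The operator $\phi'\mapsto f*(m'\phi')$ is non-negative on $L^2(m')$. Conjugation by $e^{\pm\alpha|x|}$, with $\alpha$ small, changes its kernel by at most $C\alpha e^{-c|x-y|}$. By Schur's test, the operator changes by at most $C\alpha\Lambda$ in norm.

For $\alpha\le c/\Lambda$, the solution map of (10) therefore has norm at most 2 in both weighted spaces. The decaying weight shows that bounded solutions are unique. The growing weight, with Cauchy–Schwarz in (10), gives

$$|h|\le e^{-2\alpha|x|}\quad\Longrightarrow\quad|\phi'|\le C\Lambda\alpha^{-d/2}e^{-\alpha|x|}.\tag{11}$$

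In particular, *if $\Lambda\prec1$, a local source has a local solution*. So $\phi$ is local. By uniqueness it is real and radial.

**A sum rule.** Multiply (7) by $\nu$ and integrate. Since $\nu\phi=(\lambda-f*\nu)u$, we obtain $\int u=1$. Hence

$$F(p)=\int(1-\cos p\cdot y)\,u(y)\,dy.$$

**A variational principle.** Equation (7) says that $u$ minimizes the convex functional

$$J(u)=\big\langle\delta_0-u,\,f*(\delta_0-u)\big\rangle+\int\frac{u^2}m,$$

and the minimum is $\tau$. Thus $0\le\tau\le J(0)=1$.

**Large $\theta$.** Let $B$ be the unit ball and $\xi=\sqrt\theta\,y$. For $y\in B$, expanding $f$ to fourth order and using Laplace's method gives

$$\Delta(y)=\rho e^\theta(2\pi/\theta)^{d/2}\,\tfrac12|y|^2\left[1+O(\theta^{-1}+|y|^2)\right].$$

Therefore

$$\theta^{-1}m(y)\,dy\longrightarrow\frac2{|\xi|^2}\,\frac{e^{-|\xi|^2/2}}{(2\pi)^{d/2}}\,d\xi.$$

By (9), the density on the left is dominated on $B$ by $C|\xi|^{-2}e^{-c|\xi|^2}$. It follows that

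$$Z:=\int_Bm\sim\frac{2\theta}{d-2},\qquad\int_B|y|^2m\to2,\qquad\int_B|y|^4m=O(\theta^{-1}).$$

Outside $B$ we have $m\le e^{-c\theta}$, so (11) gives $\int_{B^c}|u|=O(e^{-c\theta})$.

Take the trial function $u_0=m1_B/Z$. The measure $\delta_0-u_0$ has zero mass and zero dipole moment. The constant and quadratic terms of $f$ therefore drop out of $J(u_0)$, and $\tau\le1/Z+O(\theta^{-2})$. Using the sum rule,

$$0\le\int_B\frac{(u-u_0)^2}m\le\tau-\frac1Z+O(e^{-c\theta})\le C\theta^{-2}.$$

So $\tau=1/Z+O(\theta^{-2})$. By Cauchy–Schwarz, replacing $u$ by $u_0$ changes $F$ by $O(\theta^{-1/2})$ uniformly in $p$, and by $O(\theta^{-3/2})$ at fixed $p$. We conclude that, as $\theta\to\infty$ with $p$ or $q$ fixed,

$$\theta\tau\to\frac{d-2}2,\qquad F(p)\sim\frac{(d-2)p^2}{2d\,\theta},\qquad F(\sqrt\theta\,q)\to1-(d-2)\int_0^1w^{d-3}e^{-q^2w^2/2}dw.\tag{12}$$

In particular, $\theta\tau$ is bounded throughout the range of Result 2.

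### 4.3 Reduction to a finite box

Suppose that two probability measures $\mu,\mu'$ on $[0,\infty)$ have correlation functions differing by $O(e^{-\lambda^2})$ for $|t|\le\lambda^2$. Then, for $|a|\le2$,

$$\mu(\lambda+a,\infty)\le\mu'(\lambda+a-5\lambda^{-1/6},\infty)+e^{-\lambda^{4/3}/3}.\tag{13}$$

To see this, draw $x$ from each measure and form $\pm\sqrt x+\lambda^{-4/3}\zeta$, with a random sign and a standard normal $\zeta$. By Fourier inversion, the two densities differ by $O(\lambda^2e^{-\lambda^{4/3}/2})$. The noise exceeds $\lambda^{-2/3}$ in modulus with probability at most $2e^{-\lambda^{4/3}/2}$. Integrating the densities over $|\omega|\le\sqrt{\lambda+a}-\lambda^{-2/3}$ gives (13).

Rotate $p$ onto an axis and choose $L\in[\lambda^6,2\lambda^6]$ with $|p|L\in2\pi\mathbb Z$. Expand the cosine up to the moment of order $k=\lceil\lambda^5\rceil$. By (2), for $|t|\le\lambda^2$ the correlation functions of $\mu_p$ and $\mu_p^L$ differ by at most

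$$(C/\lambda)^k+e^{-cL+Ck\ln\lambda}.$$

By (5), those of $\mu_p$ and $\mu_{p,n}$ differ by at most $e^{-2\lambda^4/3}$ when $n\ge2\lambda^4$. So (13) applies, in both directions, to any two of these three measures.

Since $\mathcal N\ge e^{-C\lambda\ln\lambda}$, it suffices to prove (8) for $\mu_p^L$, with $|a|\le2$ and error $O_\prec(\lambda^{-1/10})$. The DOS then follows by letting $p\to\infty$, because $F(p)\to1$ and the main term is continuous in $a$.

### 4.4 The probability of a cluster

Let $P$ be the spectral projector of $M$ on $(\lambda+a,\infty)$. Since $K\ge0$, we have $M\le\operatorname{diag}V$. Hence $P=0$ unless some particle has $V>\lambda+a$.

Translate the particle with the largest $V$ to the origin. The Mecke formula gives

$$\mu_p^L(\lambda+a,\infty)=\mathbb E^0\left[\chi\,\|Pe_p\|^2;\ V(0)>\lambda+a\right].\tag{14}$$

Here $\mathbb E^0$ is the average with a particle added at the origin. The factor $\chi\in[0,1]$ indicates that this particle is the maximizer, with ties shared equally.

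Write $V(0)=f_L(0)+Y$. In the *tilted law* $\tilde{\mathbb E}$, the other particles have density $\rho e^{\theta f_L}$ on the cube $Q=[-L/2,L/2)^d$. Then

$$\mathbb E^0[\,\cdot\,]=e^{\rho\int_Q(e^{\theta f_L}-1)}\,\tilde{\mathbb E}\big[e^{-\theta Y}\,\cdot\,\big].\tag{15}$$

In the deterministic integrals below, replacing $f_L$ by $f$ and $Q$ by $\mathbb R^d$ costs $O(e^{-\lambda})$. We omit these errors.

Under the tilted law, $Y$ has mean $\lambda$, variance $\sigma^2$ and third cumulant $O(\lambda)$. Its characteristic function has modulus $\exp[-\int\nu(1-\cos tf)]$, which is at most $e^{-c\lambda t^2}$ for $|t|\le1$.

For $1\le|t|\le\lambda^2$, consider the shell $1-2\eta\le f\le1-\eta$ with $\eta=1/(4+\theta)$. There $\nu\ge c\lambda$, $|y|\ge c\sqrt\eta$ and $|\nabla f|\le C$. Thus

$$\int\nu(1-\cos tf)\ge c\lambda\eta^{(d-1)/2}\int_{1-2\eta}^{1-\eta}(1-\cos ts)\,ds\ge c\lambda\eta^{(d+5)/2}\ge\sqrt\lambda.$$

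Fourier inversion now shows that $Y+\zeta/\lambda$ has a density within $O(1/\lambda)$ of the Gaussian with mean $\lambda$ and variance $\sigma^2$. The added noise controls $|t|>\lambda^2$, and it is smaller than $\lambda^{-1/2}$ outside a negligible event. Inserting this density in (15) gives, for $|b|\le4$,

$$\mathbb P^0\big(V(0)>\lambda+b\big)=\mathcal Ne^{\theta(\tau-b)}\left[1+O_\prec(\lambda^{-1/2})\right].\tag{16}$$

The quantity $\|Pe_p\|^2$ is at most the number of particles, whose tilted second moment is polynomial in $\lambda$. By (15), negligible events therefore contribute to (14) less than $\mathcal N$ times any power of $1/\lambda$. So does the event $V(0)>\lambda+\ln^2\lambda$. We discard them.

Call a particle *inner* if $|x_j|<r:=\lambda^{-2/5}$, and *outer* otherwise. Let $n_{\rm in}$ count the inner particles, including the origin. Then $n_{\rm in}\prec1$. By the Mecke formula and (16),

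$$\mathbb P^0\big(V(0)>\lambda+a,\ n_{\rm in}>1\big)\le C\rho r^d\,\mathbb P^0\big(V(0)>\lambda+a-f_L(0)\big)\prec\lambda^{-1/5}\mathcal Ne^{-\theta a}.\tag{17}$$

In the last step we used $\rho e^\theta r^d\prec\lambda^{1-2d/5}$ and $d\ge3$.

### 4.5 The modes of a cluster

**Concentration of the medium.** For deterministic $g$, Bernstein's inequality under the tilted law gives

$$\sum_{j\ne0}g(x_j)-\int_Qg\nu\prec\Big(\int_Q|g|^2\nu\Big)^{1/2}+\sup|g|.$$

Apply this to translates of $f_L$ and $\nabla f_L$ on a grid of polynomially small spacing. It shows that $V-f*\nu$ and its gradient are $O_\prec(\lambda^{1/2})$ uniformly on $Q$. Hence

$$V(0)-V(x)=\Delta(x)+O_\prec\big(\lambda^{1/2}\min(|x|,1)\big).$$

Let $E\in I:=[\lambda-4,\lambda+2\ln^2\lambda]$. By (9), every outer particle satisfies

$$E-V(x_j)=\Delta(x_j)\left[1+O_\prec(\lambda^{-1/10})\right]\ge c\lambda^{1/5}.\tag{18}$$

Since $M\le\operatorname{diag}V$, the min–max principle shows that at most $n_{\rm in}$ eigenvalues are $\ge\lambda-4$. All of them lie in $I$.

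Define the measure

$$m_E=\sum_{j\ \rm outer}\frac{\delta_{x_j}}{E-V(x_j)},$$

extended periodically to $\mathbb R^d$. Let $g$ be a deterministic local function, or the indicator of a unit ball in $Q$.

In the sum $\sum_{\rm outer}g(x_j)/\Delta(x_j)$, each term and the variance are $O_\prec(\lambda^{-1/5})$. The mean is $\int gm+O_\prec(r^{d-2})$. Bernstein's inequality and (18) therefore give, uniformly in $E\in I$,

$$\sup_xm_E(x+B)\prec1,\qquad\int g\,d(m_E-m)\prec\lambda^{-1/10}.\tag{19}$$

The part of the integral outside $Q$ is $O(e^{-\lambda})$ by locality.

**The discrete screening cloud.** Let $\phi_E$ solve (10) with measure $m_E$ and source $f$. Then $\phi-\phi_E$ solves (10) with the same measure and source

$$h=f*[(m_E-m)\phi].$$

Both $h$ and $\nabla h$ are local. Applying (19) to $g=f(x-\cdot)\phi$ on a fine grid of points $|x|\le\lambda$ shows that $\sup|h|\prec\lambda^{-1/10}$. Use this bound for $|x|\le\lambda^\kappa$ and locality beyond. It follows that $\lambda^{1/10}h$ is local.

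By (11), $\lambda^{1/10}(\phi-\phi_E)$ is local too. Applying (19) once more, to $g=e^{-ip\cdot y}\phi$, gives

$$\phi_E(0)=\tau+O_\prec(\lambda^{-1/10}),\qquad\int e^{-ip\cdot y}\phi_E\,dm_E=\hat u(p)+O_\prec(\lambda^{-1/10}).\tag{20}$$

**Eigenvectors.** Let $M\psi=E\psi$ with $E\in I$, and put $\Phi(x)=\sum_jf_L(x-x_j)\psi_j$. The eigenvalue equation reads

$$\big(V(x_j)-E\big)\psi_j=\Phi(x_j).$$

Eliminating the outer components gives

$$\Phi+f*(m_E\Phi)=\sum_{i\ \rm inner}\psi_if_L(\cdot-x_i).$$

By uniqueness, $\Phi$ is the periodization of the solution of (10) with measure $m_E$ and source $\sum_{\rm inner}\psi_if(\cdot-x_i)$. For normalized $\psi$ this source is local. Thus (11) and (19) imply $\sum_j|\psi_j|\prec1$.

There are at most $n_{\rm in}\prec1$ such eigenvectors, so $\|Pe_p\|^2\prec1$. By (17), configurations with $n_{\rm in}>1$ contribute only $O_\prec(\lambda^{-1/5})\,\mathcal Ne^{-\theta a}$ to (14).

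Now suppose that $n_{\rm in}=1$. Then $\chi=1$ by (18). Normalize $\psi_0=1$, so that $\Phi$ is the periodization $\Phi_E$ of $\phi_E$. The only remaining equation is

$$E=V(0)-\Phi_E(0).$$

The right side is continuous on $I$, because the outer block of $M$ has no spectrum there. By (20) and $0\le\tau\le1$, the equation has a root in $I$. That root is the only eigenvalue in $I$, and

$$E=V(0)-\tau+O_\prec(\lambda^{-1/10}).$$

By (18), the outer components are $O_\prec(\lambda^{-1/5})$. Their absolute sum is $O_\prec(1)$, so $\|\psi\|^2=1+O_\prec(\lambda^{-1/5})$. Unfolding the periodization and using (20),

$$\langle e_p,\psi\rangle=1-\int e^{-ip\cdot y}\phi_E\,dm_E=F(p)+O_\prec(\lambda^{-1/10}).$$

Insert these estimates in (14). Then apply (16) with $b=a+\tau\pm\lambda^{\kappa-1/10}$, and (17) to remove the restriction $n_{\rm in}=1$. Since $F\prec1$, we obtain

$$\mu_p^L(\lambda+a,\infty)=\mathcal Ne^{-\theta a}\left[F(p)^2+O_\prec(\lambda^{-1/10})\right].$$

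By Section 4.3, this proves Result 2. ∎

## 5. The Gaussian case

The springs $f=e^{-|x|^2/2}$ in $d=3$, used by Grigera *et al.* (2001), satisfy all our hypotheses. The input of the screening equation is explicit:

$$\lambda=\rho(2\pi)^{3/2}\sum_{k\ge0}\frac{\theta^k}{k!\,(k+1)^{3/2}},\qquad\Delta(y)=\rho(2\pi)^{3/2}\sum_{k\ge1}\frac{\theta^k\left[1-e^{-k|y|^2/(2k+2)}\right]}{k!\,(k+1)^{3/2}}.$$

**High density.** Let $\rho\to\infty$ with $\lambda/\rho>(2\pi)^{3/2}$ fixed. Then $\theta$, $\tau$ and $F$ are fixed, and $\mathcal N$ is a constant times $\rho^{-1/2}e^{-\rho\mathcal I}$, with

$$\mathcal I=\theta\lambda/\rho-\int(e^{\theta f}-1)>0.$$

Equation (8) thus gives the leading spectral weight in a region where every order of the $1/\rho$ expansion vanishes.

**Fixed density.** Now $\theta\sim\ln\lambda$, and

$$\ln\mu_\infty(\lambda,\infty)=-\lambda\left[\ln\frac\lambda\rho+\frac32\ln\frac{\ln\lambda}{2\pi}-1+o(1)\right].$$

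The decay is faster than exponential. The leading term $-\lambda\ln\lambda$ agrees with the cluster estimate of Zee and Affleck (2000).

Equations (8), (12) and (16) give much more. At fixed $\rho$ and $p\ne0$,

$$\frac{\mu_\infty(\lambda,\infty)}{\mathbb P^0(M_{00}+1>\lambda)}\to e^{-1/2},\qquad\frac{\mu_p(\lambda,\infty)}{\mu_\infty(\lambda,\infty)}\sim\frac{p^4}{36\ln^2\lambda},\tag{21}$$

where $M_{00}=\sum_{j\ne0}f(x_j)$ is a diagonal entry of the infinite-volume Hessian.

The constants in (21) depend neither on the density nor, in our unit of length, on the shape of the springs. In dimension $d$ they become $e^{-(d-2)/2}$ and $(d-2)^2/(4d^2)$. Taking differences in $a$ shows that the second relation also holds in windows of width $\lambda^{-1/12}$.

At the larger momenta $|p|=q\sqrt{\ln\lambda}$, the ratio has the scaling limit

$$\frac{\mu_p(\lambda,\infty)}{\mu_\infty(\lambda,\infty)}\to\left[1-\sqrt{\frac\pi2}\,\frac{\operatorname{erf}(q/\sqrt2)}q\right]^2.$$

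In the tail, therefore, the structure factor measures the DOS only when $|p|\gg\sqrt{\ln\lambda}$.

## 6. Conclusions and outlooks

We have replaced the cactus sum by a sequence of resummations of the same expansion. Every member is stable, the $n$-th is exact through order $\rho^{-n}$, and the sequence converges with error bounds that are uniform in density and momentum. We have also obtained the tail that the cactus sum misses, with vanishing relative error. Level $n$ reproduces it for large eigenvalues up to $(n/2)^{1/4}$.

The results have limits. Level $n$ requires solving linear equations in $nd$ variables. The bound (6) guarantees a resolution $\gamma$ only for $n\gg\gamma^{-2}$, so it does not determine the linewidth as $p\to0$. The tail formula is asymptotic, and we have not tested numerically how soon it becomes accurate. Both derivations use Poisson statistics. Extending them to correlated positions, where a hard core forbids the dense clusters of Section 4, is the natural next problem.
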